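# Dihadron transversity observables at next-to-leading order in proton-proton collisions, electron-positron annihilation and SIDIS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the hard-scattering coefficients needed to take the global dihadron extraction of transversity to next-to-leading order (NLO). The main new result is the transverse spin transfer in $p^\uparrow p\to(\pi^+\pi^-)X$ in all partonic channels. It is expressed through known one-loop amplitudes and a finite angular average of three explicit functions. For $e^+e^-$ annihilation we obtain closed-form coefficients with thrust, hemisphere and opening-angle cuts, and we find that a finite term in the latest calculation without cuts is absent in the $\overline{\rm MS}$ scheme. These results give an NLO formula for the tensor charges that contains no unpolarized fragmentation function. We also show that an azimuth built from the plain difference of the pion momenta produces uncancelled Sudakov logarithms. No new fit is performed.

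## I. Introduction

The transversity distribution $h_1$ is chiral-odd and must be measured together with another chiral-odd function. The interference fragmentation function (IFF) $H_1^\sphericalangle$ allows this within collinear factorization [1,2]. Cocuzza *et al.* [3] fitted $h_1$, the IFF and the unpolarized dihadron function $D_1$ simultaneously to $e^+e^-$, semi-inclusive deep-inelastic scattering (SIDIS) and $pp$ data. They found the tensor charge $\delta u=0.50(7)$ from experiment alone and $0.71(2)$ with lattice input. Their analysis is at leading order (LO), as is the recent neural-network analysis of Ref. [4]. Reference [3] identifies the NLO corrections and the Belle thrust cut as open problems.

Several ingredients beyond LO are known:

- The two-loop evolution kernels are available [5], and $D_1$ has been extracted at NNLO [6].
- The $e^+e^-$ spin correlation without cuts has been computed twice, with conflicting results [7,8].
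- NLO transverse spin transfer in lepton scattering is treated in Ref. [9].
- For $pp$ collisions, the closest NLO results concern two transversely polarized beams [10] and longitudinal spin transfer [11].

We know of no NLO result for the transverse spin transfer that governs the STAR dihadron asymmetry.

This work has three aims:

1. Derive the NLO $pp$ spin transfer in every channel.
2. Derive the NLO $e^+e^-$ coefficients with the event-shape cuts used by Belle [12,13].
3. Work out the consequences for transversity and the tensor charges.

Section II defines the observables and Sec. III sets up the method. Sections IV and V contain the coefficients. Section VI discusses the tensor charges, and Sec. VII concludes. The five-parton interferences are derived in the Appendix.

## II. Observables

We assume leading-twist collinear factorization, with massless quarks and pair mass $M_h$ far below the hard scale. All formulas hold at fixed $M_h$ and fixed relative fraction $\zeta=(z_1-z_2)/z$, and these arguments are suppressed. We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions and write

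$$H\equiv H_1^\sphericalangle,\qquad a_s=\frac{\alpha_s}{2\pi},\qquad \bar x=1-x,\qquad L=\ln\frac{Q^2}{\mu^2},\qquad N=N_c .$$

### A. Electron-positron annihilation

Two pairs with energy fractions $z,z'$ are detected in opposite thrust hemispheres at energy $Q$. The reference axis is either the thrust axis or the momentum of one pair. It makes an angle $\theta$ with the beam.

The azimuth of a pair is that of

$$z_2\vec P_{1\perp}-z_1\vec P_{2\perp},\tag{1}$$

measured from the lepton plane, where $z_i$ are light-cone fractions along the axis. This vector is proportional to the difference of the stereographic coordinates of the two pions. Stereographic projection is conformal, so Eq. (1) gives the azimuth obtained by rotating the pair onto the axis along a meridian. Other definitions are treated in Sec. VI B.

Omitting other harmonics,

$$\frac{d\sigma}{d\cos\theta\,dz\,dz'\,d\phi\,d\phi'}=\frac{N\alpha_{\rm em}^2}{8\pi Q^2}\Big[(1+\cos^2\theta)F_U+\sin^2\theta\,F_L+\sin^2\theta\cos(\phi+\phi')F_T\Big],\tag{2}$$

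$$F_T=\sum_qe_q^2\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,C_T(x_1,x_2)\,H^q(z/x_1)\,H^{\bar q}(z'/x_2).\tag{3}$$

The sum covers quarks and antiquarks. The functions $F_{U,L}$ are the analogous convolutions of $D_1^iD_1^j$ with $C_{U,L}^{ij}$, for $ij=q\bar q,\,qg,\,g\bar q$.

### B. SIDIS

With Eq. (1) taken about the photon direction, the asymmetry is $c(y)F_{UT}/(2F_1+YF_L^{\rm DIS})$. Here $c(y)$ is the factor used in Ref. [3], $Y=2\bar y/(1+\bar y^2)$, and

$$F_{UT}=\sum_qe_q^2\int\frac{d\hat x}{\hat x}\frac{d\hat z}{\hat z}\,\delta C(\hat x,\hat z)\,h_1^q(x/\hat x)\,H^q(z/\hat z).\tag{4}$$

The denominator is known at NLO [14,15].

### C. Proton-proton collisions

For $a^\uparrow b\to c^\uparrow X$ define

$$s=(p_a+p_b)^2,\qquad t=(p_a-p_c)^2,\qquad u=(p_b-p_c)^2,\qquad s_4=s+t+u .$$

With the sign and normalization of Ref. [3], the numerator of the asymmetry is

$$\mathcal H=-\frac{P_{hT}}{8\pi}\sum_{a,b,c}\int dx_a\,dx_b\,\frac{dz}{z^2s}\,h_1^a(x_a)\,f_1^b(x_b)\,H^c(z)\,\mathcal T_{ab\to c}(s,t,u).\tag{5}$$

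The denominator is known at NLO [16]. The missing quantity is $\mathcal T$.

## III. Methodology

### A. Helicity interference

A transverse spin state is a superposition of helicities, so its transfer is an interference term [1]. Let $\mathcal M_\pm$ be the amplitudes in which $a$ and $c$ both have helicity $\pm$, with all other quantum numbers equal. Their phases refer to the plane of $p_a,p_b,p_c$. For $n$ partons define

$$T_n=\frac{S}{4Nn_b}\,\Sigma,\qquad \Sigma=\sum 2\,{\rm Re}\,\mathcal M_+\mathcal M_-^* .\tag{6}$$

The sum runs over colors and the remaining helicities, and $n_b$ is the color dimension of $b$. The factor $S$ is $1/2$ for two identical unobserved partons and $1$ otherwise. At LO, $\mathcal T=T_4\,\delta(s_4)$.

### B. The collinear kernel in $d$ dimensions

Four-dimensional amplitudes suffice once the collinear poles are subtracted with the $d$-dimensional kernel. Take $n_\perp=2-2\epsilon$ transverse directions, with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$. The light-front vertex for a gluon with polarization $j$ and transverse direction $\hat k$ is proportional to

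$$V^j=\frac{1+z}{1-z}\,\hat k^j+\tfrac12[\hat k\cdot\gamma,\gamma^j].$$

A splitting maps the quark spin matrix $\Gamma$ to $\tfrac12C_F\bar z\sum_jV^j\Gamma V^{j\dagger}$. The cross terms vanish. The square of the commutator term multiplies $\Gamma$ by

$$n_\perp-1\quad(\Gamma=1),\qquad 1-n_\perp\quad(\Gamma=\gamma^i,\ i\parallel\hat k),\qquad n_\perp-3\quad(\Gamma=\gamma^i,\ i\perp\hat k).\tag{7}$$

The first value gives the usual kernel $C_F[(1+z^2)/\bar z-\epsilon\bar z]$.

For transversity, $\Gamma=\gamma^i$, where $i$ is fixed by observed momenta and $\hat k$ is integrated over. The last two values in Eq. (7) then have weights $1/n_\perp$ and $1-1/n_\perp$. Their average is $-1+(n_\perp-2)^2/n_\perp$, so

$$\delta P^{(d)}(z)=C_F\left[\frac{2z}{\bar z}+\frac{\epsilon^2}{1-\epsilon}\,\bar z\right],\qquad z<1.\tag{8}$$

There is no $O(\epsilon)$ term, in agreement with Refs. [5,17]. The full four-dimensional kernel is $\delta P=C_F[2z/(\bar z)_++\tfrac32\delta(\bar z)]$.

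### C. Real emission from a vector current

Consider $\ell\ell'\to q(p_1)\bar q(p_2)g(k)$ with a positive-helicity gluon. The two quark helicity assignments have numerators $\langle2\ell\rangle^2$ and $\langle1\ell\rangle^2$, over the common denominator $\langle1k\rangle\langle k2\rangle\langle\ell\ell'\rangle$ [18]. After summing over gluon and lepton helicities, the interference is proportional to

$$\frac{\langle2|\ell|1]^2+\langle2|\ell'|1]^2}{s_{1k}\,s_{2k}} .\tag{9}$$

In annihilation, the reference axis of a contributing event lies along one of the two quarks, which we call $p_1$. Let $p_2$ make an angle $\chi$ with the opposite direction, at azimuth $\varphi$. The spinors that correspond to Eq. (1) are $(1,0)$ and $(\sin\frac\chi2\,e^{-i\varphi},\cos\frac\chi2)$. The two spinor strings in Eq. (9) are then proportional to $\sqrt{x_1x_2}\,(A\pm B)$, where

$$A=\sin\tfrac\chi2\,e^{i\varphi},\qquad B=A\cos\theta+\cos\tfrac\chi2\,\sin\theta .$$

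The average of $A^2+B^2$ over $\varphi$ is $\cos^2\frac\chi2\,\sin^2\theta$. Three-body kinematics gives $x_1x_2\cos^2\frac\chi2=v\equiv x_1+x_2-1$. The soft limit fixes the normalization, and the real term is

$$C_T^{\rm real}=a_sC_F\,\frac{2v}{\bar x_1\bar x_2}.\tag{10}$$

This eikonal form agrees with Ref. [8].

In SIDIS, with incoming quark $p$ and $n=q+xP$, the outgoing spinor is $\sqrt{\hat z}\,(\langle n|+\beta e^{i\varphi}\langle p|)$, with $\beta$ independent of $\varphi$. The azimuthal average removes the terms containing $\beta$. This leaves $\hat z\langle n|\ell|p]^2\propto\hat z/\hat x$ in Eq. (9). The denominator is proportional to $(1-\hat x)(1-\hat z)/\hat x^2$, so

$$\delta C^{\rm real}=a_sC_F\,\frac{2\hat x\hat z}{(1-\hat x)(1-\hat z)}.\tag{11}$$

## IV. Spin transfer in proton-proton collisions

### A. Five-parton interferences

Take all momenta outgoing, with $s_{ij}=2p_i\cdot p_j$. For each parton other than $a$ and $c$ define

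$$w_j=\frac{\langle aj\rangle[jc]}{\langle ab\rangle[bc]}.\tag{12}$$

Then $w_b=1$, $\sum_jw_j=0$ and $|w_j|^2=|s_{aj}s_{cj}/(su)|$. The three $w_j$ therefore form a triangle with known sides. This fixes them up to complex conjugation, which leaves all results below unchanged.

If the other three partons are gluons, labelled $1,2,3$,

$$\Sigma_G=4g^6\,\frac{s^2u^2}{t^2}\,\mathcal G\sum_j|w_j|^2\,{\rm Re}\,w_j^2,\tag{13}$$

$$\frac{\mathcal G}{N^2-1}=\sum_{\rm 6\ perms}\left[\frac{N^2|t|}{|s_{a1}s_{12}s_{23}s_{3c}|}-\frac{t^2}{|s_{a1}s_{12}s_{2c}s_{a3}s_{3c}|}\right]+\frac{N^2+1}{N^2}\,\frac{|t|^3}{\prod_j|s_{aj}s_{cj}|}.$$

Otherwise they are two fermions $m,n$ and a gluon $k$. Set $e_{ij}=2s_{ij}/(s_{ik}s_{jk})$ and $\varrho=w_ms_{cn}/(w_ns_{cm})$, and define

$$E_D=\frac{N^2-1}{8N}\Big[(N^2-2)(e_{an}+e_{cm})+2(e_{am}+e_{cn})-e_{ac}-e_{mn}\Big],$$

$$E_X=-\frac{N^2-1}{8N^2}\Big[(N^2+1)(e_{am}+e_{cn})-e_{ac}-e_{mn}-e_{an}-e_{cm}\Big].\tag{14}$$

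For $q^\uparrow\to q^\uparrow$, let $m$ be the outgoing antiquark and $n$ the outgoing quark. Let $\iota=1$ for identical flavors and $\iota=0$ otherwise. Then

$$\Sigma_Q=\frac{16g^6|su|}{|t\,s_{mn}|}\,{\rm Re}\Big\{(w_m^2+w_n^2)E_D-\iota\big[(1-\varrho)w_m^2+(1-\varrho^*)w_n^2\big]E_X\Big\}.\tag{15}$$

For $q^\uparrow\to\bar q^\uparrow$, both $m$ and $n$ are outgoing quarks, and

$$\Sigma_{\bar Q}=16g^6|su|\;E_X\big|_{c\leftrightarrow m}\;{\rm Re}\left[\frac{w_n^2}{\varrho\,|s_{an}s_{cm}|}+\frac{\varrho\,w_m^2}{|s_{am}s_{cn}|}\right].\tag{16}$$

Table I lists every real channel. Those with $a=\bar q$ follow by charge conjugation.

**Table I.** Real channels for $a=q$.

| $b$ | $c$ | Unobserved | Function | Role of $b$ | $S$ |
|---|---|---|---|---|---|
| $g$ | $q$ | $gg$ | $\Sigma_G$ | a gluon | 1/2 |
| $q'$ or $q$ | $q$ | $q'g$ or $qg$ | $\Sigma_Q$ | $m$ | 1 |
| $\bar q'$ or $\bar q$ | $q$ | $\bar q'g$ or $\bar qg$ | $\Sigma_Q$ | $n$ | 1 |
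| $g$ | $q$ | $q'\bar q'$ or $q\bar q$ | $\Sigma_Q$ | $k$ | 1 |
| $\bar q$ | $\bar q$ | $qg$ | $\Sigma_{\bar Q}$ | $n$ | 1 |
| $g$ | $\bar q$ | $qq$ | $\Sigma_{\bar Q}$ | $k$ | 1/2 |

### B. The NLO coefficient

Through NLO, the coefficient in Eq. (5) is

$$\boxed{\;\mathcal T=\lim_{s_0\to0}\Big\{\big[T_4+\mathcal V(s_0)\big]\,\delta(s_4)+\theta(s_4-s_0)\sum_{\rm channels}\mathcal R\Big\}\;}\tag{17}$$

**Real term.** For each channel of Table I,

$$\mathcal R=\left\langle\frac{T_5}{16\pi^2}-\sum_{i,j}\frac{2a_sB_{ij}}{1-\cos\theta_{ij}}\right\rangle+a_s\sum_{i,j}\left[B_{ij}\ln\frac{\omega_is_4}{\mu^2}+B^\epsilon_{ij}\right].\tag{18}$$

The brackets denote the average over the sphere in the rest frame of the two unobserved partons $j$. The index $i$ runs over $a,b,c$, and $\theta_{ij}$ is the angle between $i$ and $j$ in that frame. The residues are

$$B_{ij}=\frac{S\,P_{ij}(z_i)\,T_4^{[ij]}}{\kappa_i}.$$

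Here $T_4^{[ij]}$ is the Born interference obtained by merging $i$ and $j$, and it is zero if no such process exists. The remaining quantities are as follows.

| $i$ | $z_i$ | $\kappa_i$ | $\omega_i$ | Born invariants | $P_{ij}$ |
|---|---|---|---|---|---|
| $a$ | $-u/(s+t)$ | $-u$ | $1$ | $(z_as,\,z_at,\,u)$ | $\delta P$ |
| $b$ | $-t/(s+u)$ | $-t$ | $1$ | $(z_bs,\,t,\,z_bu)$ | unpolarized kernel |
| $c$ | $-(t+u)/s$ | $-t-u$ | $z_c^2$ | $(s,\,t/z_c,\,u/z_c)$ | $\delta P$ |

The quantity $B^\epsilon_{ij}$ has $P$ replaced by $P^\epsilon$, defined by $P^{(d)}=P-\epsilon P^\epsilon+O(\epsilon^2)$. It vanishes for $i=a,c$ by Eq. (8). For $i=b$,

$$P^\epsilon_{qq}=C_F\bar z,\qquad P^\epsilon_{gq}=C_Fz,\qquad P^\epsilon_{qg}=2T_Rz\bar z,\qquad P^\epsilon_{gg}=0 .$$

**Endpoint term.** Let $d$ label the recoiling Born parton and put $\ell_0=\ln(s_0/\mu^2)$. Then

$$\mathcal V=T_4^{(1)}+a_sT_4\big[C_d\ell_0^2-\gamma_d\ell_0+j_d\big]+a_s\sum_{ij=ab,ac,bc}T_4^{ij}\left[\ln^2\frac{s_0^2|s_{ij}|}{\mu^2|s_{id}s_{jd}|}-\frac{\pi^2}6\right].\tag{19}$$

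Here $T_4^{ij}$ is the Born interference with the color operator $-\mathbf T_i\cdot\mathbf T_j$ inserted, and $C_d$ is the Casimir of $d$. The constants are

$$\gamma_q=\tfrac32C_F,\qquad j_q=\tfrac12(7-\pi^2)C_F,$$

$$\gamma_g=\tfrac{11}6C_A-\tfrac23T_Rn_f,\qquad j_g=\big(\tfrac{67}{18}-\tfrac{\pi^2}2\big)C_A-\tfrac{10}9T_Rn_f .$$

Finally, $T_4^{(1)}$ is Eq. (6) with $\mathcal M_+\mathcal M_-^*$ replaced by $\mathcal M_+^{(1)}\mathcal M_-^{(0)*}+\mathcal M_+^{(0)}\mathcal M_-^{(1)*}$. The $\mathcal M^{(1)}$ are the finite parts of the renormalized one-loop four-parton helicity amplitudes in the 't Hooft–Veltman scheme. These amplitudes are tabulated in Ref. [19].

### C. Derivation

**Away from the endpoint.** At $s_4>0$ the unobserved partons are back to back, each with energy $\sqrt{s_4}/2$. Only collinear singularities with $a$, $b$ or $c$ can occur.

With $P=p_a+p_b-p_c$ in physical momenta, one has $2p_i\cdot p_j=p_i\cdot P\,(1-\cos\theta_{ij})$. Collinear factorization therefore gives

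$$T_5\to\frac{16\pi\alpha_sB_{ij}}{1-\cos\theta_{ij}} .$$

No gluon spin correlation appears, because in the Born amplitude the helicity of $d$ fixes that of $b$. The factors of $\varrho$ produce at most $1/\theta_{ij}$ singularities. The bracket in Eq. (18) is thus absolutely integrable and can be evaluated in four dimensions. Its factor $1/(16\pi^2)$ is the ratio of the two-body to the one-body phase-space normalization.

The subtraction terms must be restored in $d$ dimensions. The required integral is

$$\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\Big(\frac{\mu^2}{s_4}\Big)^\epsilon\int_0^1\frac{dy}{y}\,(y\bar y)^{-\epsilon}=-\frac1\epsilon+\ln\frac{s_4}{\mu^2}+O(\epsilon),\qquad y=\frac{1-\cos\theta}2 .$$

It multiplies $a_s(B_{ij}-\epsilon B^\epsilon_{ij})$. The initial-state counterterms add $a_sB_{ij}/\epsilon$. The fragmentation convolution has measure $dz/z^{2-2\epsilon}$, so its counterterm adds $a_sz_c^{2\epsilon}B_{cj}/\epsilon$. The poles cancel, and Eq. (18) remains.

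**At the endpoint.** For $s_4<s_0\to0$ we use threshold factorization [20]. At one loop it states that the correction is the sum of three terms: the virtual correction, the inclusive jet function of $d$, and eikonal emission with $2k\cdot p_d<s_0$. The last two do not act on the helicities of $a$ and $c$, so they apply equally to the interference. The first bracket in Eq. (19) is the known one-loop jet function integrated up to $s_0$ [20].

Soft dipoles that contain $d$ are scaleless. For any other dipole, work in its rest frame, where $d$ has transverse momentum $p_T^2=|s_{id}s_{jd}/s_{ij}|$. The coefficient of $T_4^{ij}$ is

$$\frac{4a_se^{\gamma_E\epsilon}\mu^{2\epsilon}}{\Gamma(1-\epsilon)}\int\frac{dk_T}{k_T^{1+2\epsilon}}\int dy\,\Big\langle\theta\big(s_0-2k_Tp_T(\cosh y-\cos\varphi)\big)\Big\rangle_\varphi .$$

The $k_T$ integral gives $-(s_0/p_T)^{-2\epsilon}/(2\epsilon)$ times

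$$\int dy\,e^{2\epsilon|y|}\big\langle|1-e^{-|y|+i\varphi}|^{4\epsilon}\big\rangle_\varphi=-\frac1\epsilon+O(\epsilon^2).$$

The $O(\epsilon)$ term is absent because $\ln|1-re^{i\varphi}|$ averages to zero for $r<1$. The result is

$$\frac{2a_s}{\epsilon^2}\Big(1-\frac{\pi^2\epsilon^2}{12}\Big)\Big(\frac{\mu p_T}{s_0}\Big)^{2\epsilon},$$

whose finite part is the last bracket in Eq. (19).

The remaining poles of the three terms cancel against the counterterms $(a_s/\epsilon)\,T_4\sum_{i=a,b,c}[2C_i\ln(s_0/\kappa_i)+\gamma_i]$. This completes the derivation of Eq. (17).

### D. Checks and threshold behavior

**Soft limit.** For $N=3$, the soft limits of Eqs. (13)–(16) contain the following Born terms $T_4/g^4$:

$$qg:\ \frac89-\frac{2su}{t^2},\qquad qq',\,q\bar q':\ -\frac{8su}{9t^2},\qquad qq:\ -\frac{8s(3u-t)}{27t^2},$$

$$q^\uparrow\bar q\to q^\uparrow\bar q:\ -\frac{8u(3s-t)}{27t^2},\qquad q^\uparrow\bar q\to\bar q^\uparrow q:\ -\frac8{27}.$$

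With $d\Delta\hat\sigma/dt=-T_4/(16\pi s^2)$, these reproduce all five LO hard factors of Ref. [3], including their signs.

**Collinear limits.** A gluon parallel to $a$ or $c$ has $w_k\to0$, and the eikonal factors give $2C_Fz/\bar z$. For an emission parallel to $b$, the triangle degenerates to $(1,-z,-\bar z)$. The numerators then become $1+z^2$, $1+\bar z^2$, $z^2+\bar z^2$ and $1+z^4+\bar z^4$. These are the numerators of the four unpolarized kernels.

**Cutoff dependence.** For a dipole among $a,b,c$, write $c_{ij}=\cos\theta_{ij}$ and use

$$\left\langle\frac{1-c_{ij}}{(1-c_{ik})(1-c_{jk})}-\frac1{1-c_{ik}}-\frac1{1-c_{jk}}\right\rangle=\ln\frac{1-c_{ij}}2 .$$

Its contribution to Eq. (18) at small $s_4$ is

$$\frac{4a_sT_4^{ij}}{s_4}\,\ln\frac{s_4^2|s_{ij}|}{\mu^2|s_{id}s_{jd}|}.$$

This is the derivative of the corresponding term in Eq. (19), as required.

**Threshold logarithms.** In the $qg$, $qq'$ and $q\bar q'$ channels, $\mathcal M_+^{(0)}$ and $\mathcal M_-^{(0)}$ are proportional as color vectors. It follows that

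$$\mathcal V/T_4=\tfrac12\,(K_{++}+K_{+-}),\tag{20}$$

where $K_{+\pm}$ are the relative endpoint corrections for equal and opposite initial helicities [16]. Their logarithms of $s_0$ coincide. The threshold logarithms therefore cancel in the partonic asymmetry of each of these channels. They need not cancel in the hadronic asymmetry, whose denominator contains further channels.

## V. Electron-positron annihilation and SIDIS

### A. Two pairs with event-shape cuts

Let $\Theta(x_1,x_2)$ be the indicator function of the selection. In a three-parton event, the hardest parton defines the thrust axis and is alone in its hemisphere. The hemisphere, thrust and opening-angle requirements are therefore

$$\max(x_1,x_2)>2-x_1-x_2,\qquad\max(x_1,x_2)>1-\tau,\qquad\bar x_1\bar x_2<v\tan^2\frac{\chi_0}2 .\tag{21}$$

Belle uses $\tau=0.2$ and $\cos\chi_0=0.8$ [12].

We factor out $a_sC_F(\mu^2e^{\gamma_E}/Q^2)^\epsilon/\Gamma(1-\epsilon)$. The virtual correction is then $-2/\epsilon^2-3/\epsilon-8+\pi^2$, and real emission carries the phase-space factor $(v\bar x_1\bar x_2)^{-\epsilon}$. Expand

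$$\bar x^{-1-\epsilon}=-\frac{\delta(\bar x)}\epsilon+\frac1{(\bar x)_+}-\epsilon\Big(\frac{\ln\bar x}{\bar x}\Big)_++\dots$$

and note that $\Theta=1$ on the singular edges. Equations (8) and (10) give

$$C_T=\delta(\bar x_1)\delta(\bar x_2)\big[1+a_sC_F(\pi^2-8)\big]+a_s\big[\delta(\bar x_1)k_+(x_2)+\delta(\bar x_2)k_+(x_1)\big]+\frac{2a_sC_F\,v\,\Theta}{(\bar x_1)_+(\bar x_2)_+},\tag{22}$$

$$k_\pm(x)=\delta P(x)\,L+2C_Fx\left[\Big(\frac{\ln\bar x}{\bar x}\Big)_+\pm\frac{\ln x}{\bar x}\right].$$

The unpolarized real term is

$$\frac{x_q^2(1+\cos^2\theta_q)+x_{\bar q}^2(1+\cos^2\theta_{\bar q})}{\bar x_q\,\bar x_{\bar q}} .$$

For a parton at angle $\chi$ to the axis, the azimuthal average of $1+\cos^2\theta_i$ is

$$(1+\cos^2\theta)\big(1-\tfrac12\sin^2\chi\big)+\sin^2\theta\,\sin^2\chi .$$

Let $x_n$ and $x_g$ be the energy fractions of the axis parton and of the gluon. Then

$$C_L=a_sC_F\,\Theta\,\frac{4\nu\,\bar x_g}{x_n^2},\tag{23}$$

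where $\nu=2$ if the axis parton is the gluon and $\nu=1$ otherwise. Using $x_1^2+x_2^2=2v+\bar x_1^2+\bar x_2^2$ and the same expansion,

$$C_U^{q\bar q}=C_T-\tfrac12C_L^{q\bar q}+a_sC_F\left[\delta(\bar x_1)\,\bar x_2\,\big(L+1+\ln(x_2\bar x_2)\big)+\frac{\Theta\,\bar x_2}{(\bar x_1)_+}+(1\leftrightarrow2)\right],\tag{24}$$

$$C_U^{qg}=-\tfrac12C_L^{qg}+a_s\delta(\bar x_1)\Big[P_{gq}(x_2)\big(L+\ln(x_2\bar x_2)\big)+C_Fx_2\Big]+a_sC_F\,\Theta\,\frac{x_1^2+(1-v)^2}{v\,(\bar x_1)_+}.\tag{25}$$

The $g\bar q$ coefficient follows from $1\leftrightarrow2$, with $C_L$ always taken from Eq. (23).

Without cuts, Eq. (22) agrees with Eq. (8) of Ref. [8] except for one term on each leg. That reference has an additional $a_sC_F\bar x$ multiplying the delta function of the other leg. Such a term requires an $O(\epsilon)$ part in the kernel, which our Eq. (8) excludes.

By Eq. (7), exactly this term would appear if the spin were held normal to the gluon plane. We cannot tell from Ref. [8] whether that is its origin. Equation (22) is the form that matches the $\overline{\rm MS}$ evolution of Ref. [5].

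### B. One pair with a thrust cut

The thrust cut removes the nonsingular region in which all three energy fractions are below $1-\tau$. Integrating the real term over this region shifts the known inclusive coefficients [14], per quark or antiquark, by

$$\Delta C_q=-\frac{a_sC_F}{\bar x}\left[(1+x^2)\ln\frac{x-\tau}\tau-(x-2\tau)\Big(2-\frac x2\Big)\right],$$

$$\Delta C_g=-a_sC_F\left[\frac{1+\bar x^2}x\ln\frac{x-\tau}\tau-(x-2\tau)\right].\tag{26}$$

Both shifts vanish outside $2\tau<x<1-\tau$. They apply to the cross section of Ref. [13].

### C. SIDIS

We include this coefficient for completeness and claim no priority for it. The virtual correction lacks the $\pi^2$ term, and the phase-space factor is $[x/(\bar xz\bar z)]^\epsilon$. Equation (11) gives

$$\delta C(x,z)=\delta(\bar x)\delta(\bar z)(1-8a_sC_F)+a_s\big[\delta(\bar x)k_+(z)+\delta(\bar z)k_-(x)\big]+\frac{2a_sC_F\,xz}{(\bar x)_+(\bar z)_+}.\tag{27}$$

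At $\mu=Q$, its moments with weight $x^{m-1}z^{n-1}$ are

$$1+a_sC_F\Big\{[S_1(m)+S_1(n)]^2+3S_2(n)-S_2(m)-8\Big\},\qquad S_k(n)=\sum_{j=1}^nj^{-k}.\tag{28}$$

## VI. Transversity and the tensor charges

### A. Main results

Take moments of the annihilation coefficients with weight $x_1x_2$, at $\mu=Q$ and about the thrust axis. Table II gives them in units of $a_sC_F$. The entries are integrals of Eqs. (22)–(25), evaluated by hand.

**Table II.** Energy-weighted moments.

| Quantity | Symbol | $T>0.8$ | Also $\cos\chi>0.8$ |
|---|---|---|---|
| $C_T-1$ | $c_T$ | 11.007 | 10.65 |
| $C_U^{q\bar q}+\frac12C_L^{q\bar q}-C_T$ | $c_q$ | −0.856 | −1.09 |
| $C_U^{qg}+\frac12C_L^{qg}$ | $c_g$ | −4.757 | −6.32 |
| $C_L^{q\bar q}$ | $l_q$ | 0.362 | 0.30 |
| $C_L^{qg}$ | $l_g$ | 0.185 | 0.11 |

Energy conservation checks the first column. Summing over all partons weights an event by $T(2-T)=1-(1-T)^2$. In terms of the $O(\alpha_s)$ thrust distribution $d\hat\sigma$, in the same units,

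$$c_T+c_q+2c_g=\frac32-\int_{T<0.8}d\hat\sigma-\int_{T>0.8}(1-T)^2\,d\hat\sigma .$$

The right side is $1.5-0.767-0.097=0.636$. The left side agrees within rounding.

Now fix one mass bin for all pairs. Define the measurable moments

$$\mathcal S_{p,D}=\int dx\,dz\,z\,F_{UT}^{p,D},\qquad\mathcal B=\int dz\,dz'\,zz'F_T ,$$

and let $H_2=\int dz\,zH^u$. We use $H^u=-H^d=-H^{\bar u}=H^{\bar d}$, with the other flavors zero [3]. Equations (22) and (28) then give

$$4\delta u-\delta d=\frac{9\,\mathcal S_p}{H_2(Q)\,[1+a_s(Q)C_F]},\qquad\delta u+\delta d=\frac{6\,\mathcal S_D}{H_2(Q)\,[1+a_s(Q)C_F]},\tag{29}$$

$$H_2(Q_{ee})^2=-\frac{9}{10}\,\frac{\mathcal B}{1+a_s(Q_{ee})\,C_F\,c_T}.\tag{30}$$

The moment $H_2$ evolves multiplicatively between the two scales [5]. Its sign is fixed by requiring $\delta u>0$.

Eliminating the IFF between these two reactions is the idea of the LO extraction in Ref. [21]. Equations (29) and (30) carry it to NLO with the cuts included. They need neither $D_1$ nor a gluon function, but they do need absolute spin-dependent cross sections over the full range of $x$ and $z$.

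When asymmetries are used instead, the denominators enter. As an illustration, take second moments in all variables, equal hard scales in the two reactions, and flavor-independent moments of $D_1^q$. Let $r=D_1^g/D_1^q$ and $r_f=\sum_q e_q^2f_1^g/\sum_q e_q^2f_1^q$ be ratios of second moments. Each LO asymmetry is multiplied by $1-a_s\Delta$, with

$$\Delta^{ee}=C_F\Big[c_q+2rc_g+\big(\lambda-\tfrac12\big)(l_q+2rl_g)\Big],$$

$$\Delta^{\rm SIDIS}=C_F\Big[-\tfrac1{18}+\tfrac49Y+r\big(-\tfrac{71}{18}+\tfrac29Y\big)\Big]+T_Rr_f\big(\tfrac13Y-\tfrac7{12}\big).$$

Here $\lambda=\langle\sin^2\theta\rangle/\langle1+\cos^2\theta\rangle$. The second line uses Eq. (27) and the unpolarized coefficients of Ref. [15].

The extracted ratio $h_1/f_1$ changes by the relative amount $a_s(\Delta^{\rm SIDIS}-\frac12\Delta^{ee})$. For the last column of Table II, with $\lambda=0.74$, $Y=1$ and $a_s=0.028$, this is

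$$(3.4+9.6\,r-0.35\,r_f)\,\%.\tag{31}$$

For $0\le r\le1$ and $0\le r_f\le6$, the shift is upward, by 1% to 13%. In this example the corrections cancel only in part, and the remainder is controlled by the poorly known $D_1^g$. Equation (31) is not a correction to the fitted value of $\delta u$, which involves other scales and a limited range of $z$.

### B. Dependence on the definition of the azimuth

Belle defines its thrust-axis asymmetry $a_{12}$ through the azimuth of $\vec P_1-\vec P_2$ [12]. This agrees with Eq. (1) only for a pair on the axis.

Consider a pair at angle $\chi$ to the axis, whose azimuth (1) is $\psi$ relative to the event plane. The transverse part of $\vec P_1-\vec P_2$ is

$$2|\vec R_T|\,\big(\rho+\cos\chi\cos\psi,\ \sin\psi\big),\qquad\rho=\frac{\zeta zQ\sin\chi}{4|\vec R_T|},$$

where $\vec R_T$ is the pion momentum transverse to the pair.

The average over the event plane still selects the term kept in Eq. (10). That term is now weighted by the mean cosine of the difference between the two azimuths. Equation (22) thus holds at $O(\alpha_s)$ with $\Theta\to\Theta W$, where

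$$W=\int_0^{2\pi}\frac{d\psi}{2\pi}\,\frac{\rho\cos\psi+\cos\chi\cos^2\psi+\sin^2\psi}{\sqrt{(\rho+\cos\chi\cos\psi)^2+\sin^2\psi}} .\tag{32}$$

For a soft gluon, $|\rho|=Q\sqrt{\bar x_1\bar x_2}/k_0$, with $k_0=2|\vec R_T|/(|\zeta|z)$. In that region $1-W=O(\rho^2)$ at small $\rho$ and $W=O(1/\rho)$ at large $\rho$. Real emission is therefore lost when $\bar x_1\bar x_2\gg k_0^2/Q^2$.

Each hemisphere loses a logarithmic area $\frac14\ln^2(Q^2/k_0^2)$, with density $2a_sC_F$. Up to single logarithms,

$$\frac{F_T}{F_T^{\rm LO}}=1-\frac{a_sC_F}2\left[\ln^2\frac{Q^2}{k_0^2}+\ln^2\frac{Q^2}{k_0'^2}\right].\tag{33}$$

Collinear evolution cannot absorb these double logarithms. For $\zeta\ne0$, this observable is therefore not described by collinear factorization alone. The mechanism is the Sudakov effect known from Collins asymmetries [22]. Hadronic corrections governed by $\Lambda_{\rm QCD}/k_0$ also remain, and we have not computed them.

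Reference [3] fits the pair-axis asymmetry $a_{12R}$, for which Ref. [12] gives no explicit formula for the angles. There are two cases:

- If $\vec P_1-\vec P_2$ is first projected perpendicular to its own pair, then $\rho=0$. Equation (22) with $\Theta W$ is then a collinear NLO result.
- If it is not projected, Eq. (33) applies with the $k_0$ of the off-axis pair in both terms.

A measurement that uses Eq. (1) avoids the problem.

## VII. Summary and outlook

We have derived the NLO coefficients for the spin-dependent dihadron observables used in global transversity analyses. The proton-proton result, Eqs. (13)–(19), covers all partonic channels. The annihilation result, Eqs. (22)–(26), includes the event-shape cuts and fixes the $\overline{\rm MS}$ finite terms. Together with the known unpolarized coefficients and two-loop kernels, these provide the perturbative input for an NLO version of the analysis in Ref. [3].

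Three tasks remain. The finite angular average in Eq. (18) has not been reduced to closed form or evaluated at RHIC kinematics. The azimuth used for Belle's $a_{12R}$ should be confirmed. Finally, new numerical values of the tensor charges require a refit, which we have not performed.

## Appendix: Derivation of the five-parton interferences

Every nonzero five-parton tree amplitude is maximally helicity violating (MHV) or the parity image of such an amplitude [18]. Parity exchanges $\mathcal M_+$ and $\mathcal M_-$ and conjugates them. The two classes therefore contribute equally to Eq. (6), so we compute the MHV class and double it. In all-outgoing notation, $\mathcal M_+$ has $(a^-,c^+)$ and $\mathcal M_-$ has $(a^+,c^-)$.

**Three gluons.** Let $j$ be the negative-helicity gluon. The two amplitudes have numerators $\langle aj\rangle^3\langle cj\rangle$ and $\langle aj\rangle\langle cj\rangle^3$. These multiply the same sum of color factors over Parke–Taylor denominators. The square of that sum is $g^6\mathcal G/t^2$, as in the unpolarized cross section [18].

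The product of the numerators is $|s_{aj}s_{cj}|\langle aj\rangle^2[jc]^2$. In the plane of $a,b,c$ the phase of $(\langle ab\rangle[bc])^2$ is constant. We fix it by requiring that forward Born scattering preserve the spin. Then $\langle aj\rangle^2[jc]^2$ becomes $|su|\,w_j^2$. Summing over $j$ gives Eq. (13).

**Four quarks and a gluon.** Consider a pairing into lines $(ii')$ and $(jj')$, where $i$ and $j$ have negative helicity. Up to a common phase, its amplitude is [18]

$$2g^3\,\frac{\langle ij\rangle^2}{\langle ii'\rangle\langle jj'\rangle}\;\mathbf J^+(k)\,|C\rangle.\tag{A1}$$

Here $|C\rangle=t^A\otimes t^A$ is the Born color vector of the pairing, and $\mathbf J^+$ is the eikonal current. This form is exact for any gluon energy. The current satisfies

$$\mathbf J^{+\dagger}\mathbf J^+=-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,e_{ij}.$$

For $q\to q$ the pairings are $D=(ac)(mn)$ and, for identical flavors, $X=(an)(mc)$. They enter with a relative minus sign. Their color products are $\langle D|D\rangle=(N^2-1)/4$ and $\langle D|X\rangle=-(N^2-1)/(4N)$. Relative to these products, $-\mathbf T_i\cdot\mathbf T_j$ has the following values.

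| | $ac,\ mn$ | $an,\ cm$ | $am,\ cn$ |
|---|---|---|---|
| $DD$ | $-\frac1{2N}$ | $\frac{N^2-2}{2N}$ | $\frac1N$ |
| $DX$ | $-\frac1{2N}$ | $-\frac1{2N}$ | $\frac{N^2+1}{2N}$ |

This gives Eq. (14).

Helicity conservation allows $X$ in $\mathcal M_+$ only for $(m^-,n^+)$, and in $\mathcal M_-$ only for $(m^+,n^-)$. There is thus no $XX$ interference. In both cases, the Schouten identity gives the ratio of spinor factors as

$$\frac XD=\frac{\langle ac\rangle\langle mn\rangle}{\langle an\rangle\langle mc\rangle}=1-\frac{\langle am\rangle\langle cn\rangle}{\langle an\rangle\langle cm\rangle}=1-\varrho .$$

The $DD$ products are $|su|\,w_m^2/|ts_{mn}|$ for $(m^-,n^+)$ and $|su|\,w_n^2/|ts_{mn}|$ for $(m^+,n^-)$. Adding the two helicity assignments gives Eq. (15).

For $q\to\bar q$ the pairings are $(am)(cn)$ and $(an)(cm)$. At fixed helicities of $m$ and $n$, one contributes to $\mathcal M_+$ and the other to $\mathcal M_-$. For $(m^+,n^-)$, Eq. (A1) gives

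$$-\frac{\langle an\rangle^2}{\langle am\rangle\langle nc\rangle}\left(\frac{\langle nc\rangle^2}{\langle na\rangle\langle cm\rangle}\right)^{\!*}\;\longrightarrow\;\frac{|su|\,w_n^2}{\varrho\,|s_{an}s_{cm}|}$$

in the same phase convention. Adding $m\leftrightarrow n$ gives Eq. (16).

If $a$ and $c$ have different flavors, only one pairing exists, and it puts them on different lines. Flipping their helicities then also flips those of $m$ and $n$, so there is no interference. Table I is therefore complete.
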